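# Saturated itinerant ferromagnetism of a repulsive Fermi gas without molecules: exact results in three and two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact ground state of a two-component Fermi gas with strong repulsion between unlike spins. For a potential of sufficiently long but finite range, we prove that the ground state is fully polarized whenever Stoner's condition for saturation holds strictly, and that the constant in this condition is sharp. We apply this to the potential that has no bound state and reproduces the $s$-wave phase shift of the contact interaction at all energies. In both three and two dimensions (3D and 2D), there is a single finite critical value of $k_{\rm F}a$ above which the gas is a saturated ferromagnet. The interaction energy never decreases with $a$. Above the critical value it equals exactly $2^{2/3}-1$ times the ideal-gas energy in 3D, and the ideal-gas energy in 2D. Dense gases with a hard core between unlike spins are also proved to be ferromagnetic.

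## I. Introduction

Stoner predicted that repulsion can polarize a Fermi gas. In cold atoms, strong repulsion is reached on the upper branch of a Feshbach resonance, which decays into molecules. A theory of the repulsive gas must therefore specify how the molecules are removed.

He [1] removed them by choosing a branch of the in-medium phase shift in Kaiser's ladder sum [2], following an idea of Shenoy and Ho [3]. He obtained a maximum of the interaction energy, a ferromagnetic window $0.79<k_{\rm F}a<0.96$ in 3D, and no ferromagnetism in 2D. Later approximations disagree with this picture and with each other. Another branch of the phase shift gives ferromagnetism even at resonance [4], while adding particle-hole rings removes the transition [5].

One can instead use a potential that has no bound state. Quantum Monte Carlo studies then support ferromagnetism in 3D [6]. However, a variational study found the polarized state unstable in the purely repulsive models it examined [7], and the 2D case remains debated [8,9]. Rigorous continuum results cover the dilute paramagnet [10] and the limit of infinite interaction range [11]. Proofs of ferromagnetism or segregation use special lattices, infinite couplings or very unequal masses [12,13]; see also Ref. [14]. We know of no earlier proof for equal-mass continuum fermions with a finite-range repulsion.

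Here we give such a proof, with no selection of diagrams. It answers the questions of Ref. [1] exactly for a Hamiltonian that has the same $s$-wave phase shift and no molecules. Saturated ferromagnetism occurs in both dimensions, it is not reentrant, and the energy is monotonic.

Two limitations should be kept in mind. First, our potentials are local and act between unlike spins, as in the simulations of Refs. [6,8]. They therefore scatter in higher partial waves too, and the symmetry that breaks is $\uparrow\leftrightarrow\downarrow$. The metastable zero-range gas itself is not covered. Second, we prove that the critical coupling is finite but do not compute it.

Section II defines the model and states the results. Section III estimates pair amplitudes in the medium, and Sec. IV uses them to bound the energy. Section V treats ferromagnetism, and Sec. VI is a summary.

## II. Basics: model and two-body scattering

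We set $\hbar=M=1$ and work in a periodic cube $\Lambda$ of side $L$ in $d=2,3$ dimensions:

$$
H=\sum_{p,\sigma}\frac{p^2}{2}c^\dagger_{p\sigma}c_{p\sigma}+H_{\rm int},\qquad
H_{\rm int}=\iint dx\,dy\;v(x-y)\,\psi_\uparrow^\dagger(y)\psi_\downarrow^\dagger(x)\psi_\downarrow(x)\psi_\uparrow(y). \tag{1}
$$

Distances are measured to the nearest periodic image. We call $v$ *repulsive* if it takes values in $[0,\infty]$ and is even, lower semicontinuous, positive at the origin, and integrable outside some ball. Hard cores are allowed.

For $\mu>0$, let $K=H-\mu N$, $\varepsilon(p)=p^2/2-\mu$ and $F=\max(-\varepsilon,0)$. The Fermi ball $\mathbb B=\{\varepsilon<0\}$ holds the density $n=|\mathbb B|/(2\pi)^d$. As in Ref. [1], $k_{\rm F}$ and $\mathcal E_0$ are the Fermi momentum and energy density of the *unpolarized* ideal gas of density $n$. Thus $\mu=2^{2/d}k_{\rm F}^2/2$, and the polarized gas has energy density $\mathcal E_{\rm fp}=2^{2/d}\mathcal E_0$.

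For functions of momentum we write ${\rm tr}\,F=L^{-d}\sum_pF(p)$. The lowest value of $K$ with only one species present is

$$\Omega_{\rm fp}=-L^d\,{\rm tr}\,F .$$

We call the gas *saturated* if, for all large $L$, every ground state of $K$ satisfies $N_\uparrow N_\downarrow\Psi=0$. The ground states are then the polarized Fermi seas. These do not feel $v$, so **saturation is preserved when $v$ is increased**.

**Theorem 1.** *Let $V$ be repulsive, $U=\int V\le\infty$, and $v(r)=R^{-d}V(r/R)$.*

*(a) If $nU<\mu$, the gas is not saturated for any $R$.*

*(b) If $nU>\mu$, the gas is saturated for all $R$ above a finite $R_0$.*

To connect with Ref. [1], consider the contact interaction with binding energy $1/a^2$. Its reduced radial bound state is $u_{\rm B}=e^{-r/a}$ in 3D and $u_{\rm B}=\sqrt r\,K_0(r/a)$ in 2D. We remove it by the standard phase-equivalent transformation [15]:

$$
v_a(r)=-2\frac{d^2}{dr^2}\ln\int_0^ru_{\rm B}^2=a^{-2}V_d(r/a),\qquad
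\tilde u_k=u_k-u_{\rm B}\frac{\int_0^ru_{\rm B}u_k}{\int_0^ru_{\rm B}^2}. \tag{2}
$$

If $u_k$ is an $s$-wave scattering state of the contact interaction, then $\tilde u_k$ is the regular scattering state of $v_a$. Their difference decays exponentially, so the phase shifts agree for every $k$. Numerical pseudopotentials with a similar purpose were built in Ref. [16].

Let $\mathcal E(\xi)$ be the lower limit, as $L\to\infty$, of the ground-state energy density at density $n$ and polarization $\xi$.

**Theorem 2.** *For $v=v_a$ and $d=2,3$ there is a number $0<y_d<\infty$ such that the gas is saturated for $k_{\rm F}a>y_d$ and is not saturated for $k_{\rm F}a<y_d$. For every $\xi$, the energy $\mathcal E(\xi)$ is nondecreasing in $a$ and equals $\mathcal E_{\rm fp}$ when $k_{\rm F}a>y_d$.*

We first check that $v_a$ is repulsive and nondecreasing in $a$. The latter means that $x^2V_d(x)$ is nonincreasing.

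### A. Three dimensions

Equation (2) gives

$$v_a(r)=\frac{2}{a^2\sinh^2(r/a)},\qquad \int v_a=\frac{4\pi^3a}{3}, \tag{3}$$

with phase shift $-\arctan(ka)$. Both properties are evident.

### B. Two dimensions

Put $I=\int_0^xtK_0(t)^2dt$, $z=x^2K_0^2/I$, $b=xK_1/K_0$ and $\Delta=z+2b-2$. A dot denotes $x\,d/dx$. Bessel's equation gives

$$\dot I=zI,\qquad \dot z=-z\Delta,\qquad \dot b=b^2-x^2>0,\qquad x^2V_2=2z(1+\Delta).$$

As $x\to0$, $z\to2$ and $b,\Delta\to0$. Since $(I\Delta)^{\textstyle\cdot}=2I\dot b>0$, we have $\Delta>0$ and hence $V_2>0$. The potential decays exponentially and behaves as $4/x^2$ at the origin, so

$$\int V_2=\infty. \tag{4}$$

For monotonicity, let $b_0=b-x-\frac12$. Differentiation gives

$$
\Big(\frac{b_0e^{-2x}}{x}\Big)'=\frac{e^{-2x}}{x^2}\big(b_0^2+\tfrac14\big),\qquad
\big(xK_0^2(b'-1)\big)'=2K_0^2b_0,\qquad
\big(x^2K_0^2b''\big)'=2xK_0^2(b'^2-1).
$$

Each differentiated expression vanishes at infinity. Hence, in turn, $b_0<0$, $b'>1$ and $b''<0$. The function $Y=\Delta(1+\Delta+z)-2\dot b$ vanishes at $x=0$ and satisfies

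$$(IY/z^2)^{\textstyle\cdot}=(2I/z^2)\big[\Delta^2(1+\Delta)-x^2b''\big]>0 .$$

Thus $Y>0$, and $(x^2V_2)^{\textstyle\cdot}=-2zY<0$.

## III. Pair amplitudes in the medium

Sections III and IV prove Theorem 1(b). An exact result cannot tolerate any error proportional to the volume. We therefore bound every error by a pair amplitude that vanishes in the polarized states.

### A. Definitions

Choose a continuous, even, compactly supported $0\le\tilde V\le V$ with $\tilde V(0)>0$ and $\int\tilde V>\mu/n$. Subtract a small constant from $\tilde V^{1/2}$, take the positive part, mollify and normalize. This gives an even $s_1\in C_c^\infty$ with $s_1\ge0$ and $\int s_1^2=1$, together with constants $U_1>\mu/n$ and $\delta,c>0$, such that

$$s(r)=R^{-d/2}s_1(r/R),\qquad u=s^2,\qquad \ell=\delta R$$

satisfy

$$v(r+h)\ge U_1u(r)\quad(|h|\le\ell),\qquad u(r)\ge cR^{-d}\quad(|r|\le6\ell). \tag{5}$$

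Fix a normalized state $\Psi$ with definite particle numbers and finite energy. We take $R$ large and $L$ large compared with $R$. Constants $C$ do not depend on $R$, $L$ or $\Psi$, and $o(1)$ tends to zero as $R\to\infty$, uniformly in $L$ and $\Psi$.

Write $\psi_\sigma(g)=\int\bar g\psi_\sigma$ and $g_x=g(\cdot-x)$. The Pauli principle gives $\|\psi_\sigma(g)\|=\|g\|_2$. Define

$$\Gamma_{g,g'}(y,x)=\psi_\uparrow(g_y)\psi_\downarrow(g'_x)\Psi,\qquad
\gamma_{g,g'}(r)^2=\int dz\,\|\Gamma_{g,g'}(z,z+r)\|^2 .$$

In terms of $\Xi(y,x)=\psi_\uparrow(y)\psi_\downarrow(x)\Psi$, the potential energy is $W=\iint v\|\Xi\|^2$.

A *cell mode* is a normalized function supported in the unit cube centered at the origin. Let $G(r)$ be the supremum of $\gamma_{e,e'}(r)$ over cell modes $e,e'$. For an exponent $m$ fixed below, set

$$\omega(r)=\max(1,|r|/\ell)^m,\qquad \mathcal G=\sup_r\frac{G(r)}{\omega(r)}<\infty .$$

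A *smooth mode* is a function $g(x)=L^{-d}\sum_p\hat g(p)e^{ipx}$ with $\hat g\in C_c^\infty$ real and even. It is the periodization of a Schwartz function. Cutting that function into unit cubes gives

$$g=\sum_{k\in\mathbb Z^d}\lambda_k\,e^{(k)}(\cdot-k), \tag{6}$$

where the $e^{(k)}$ are cell modes and the $\lambda_k\ge0$ decay faster than any power. Since $\omega(r+k)\le\omega(r)(1+|k|/\ell)^m$,

$$\gamma_{g,g'}(r)\le|g|_*|g'|_*\,\omega(r)\,\mathcal G,\qquad |g|_*=\sum_k\lambda_k(1+|k|/\ell)^m=\sum_k\lambda_k+o(1). \tag{7}$$

For a cell mode we put $|e|_*=1$. The symbols $\hat g$ used below are fixed finite linear combinations whose coefficients converge as $L\to\infty$, so these bounds are uniform in $L$.

### B. Pairs at arbitrary distance

Let $f$ be a normalized smooth mode. Then $\nu_\sigma(x)=\psi_\sigma^\dagger(f_x)\psi_\sigma(f_x)$ is a projector. Define

$$q(r)^2=\int dz\,\big\langle(1-\nu_\uparrow(z))(1-\nu_\downarrow(z+r))\big\rangle,\qquad Q=\int u\,q^2 .$$

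Between two distant atoms of opposite spin, the two species must either meet or both be absent somewhere. The following lemma makes this quantitative.

**Lemma 1.** *For a suitable $m$, depending only on $f$, and for large $R$,*

$$\mathcal G^2\le C(W+Q). \tag{8}$$

*Proof.* For cell modes, the Cauchy–Schwarz inequality and Eq. (5) give

$$\int_{|r|\le5\ell}\gamma_{e,e'}^2\,dr\le\iint_{|x-y|\le6\ell}\|\Xi\|^2\le CR^dW .$$

Let each of $g,g'$ be either $f$ or a cell mode. Split Eq. (6) at $|k|=\ell$ and use Eq. (7) for the tail. For an average over any probability density bounded by $CR^{-d}$ and supported in $|r|\le3\ell$, this yields

$$\overline{\gamma_{g,g'}}\le C\sqrt W+o(1)\mathcal G. \tag{9}$$

Now insert

$$1=(1-\nu_\uparrow)(1-\nu_\downarrow)+\nu_\uparrow+\nu_\downarrow-\nu_\uparrow\nu_\downarrow$$

in front of $\Psi$ in $\Gamma_{e,e'}(z,z+r)$, with $\nu_\uparrow=\nu_\uparrow(z+w)$ and $\nu_\downarrow=\nu_\downarrow(z+w')$. Each $\nu_\sigma$ commutes with the other species, and all smeared fields here have norm one. Taking the $L^2$ norm in $z$ gives

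$$\gamma_{e,e'}(r)\le q(w'-w)+\gamma_{f,e'}(r-w)+\gamma_{e,f}(w')+\gamma_{f,f}(w'-w).$$

Average $w$ and $w'$ independently over the ball of radius $\ell$ around $r/2$. By Eqs. (5) and (9), the first and last terms contribute at most $C(\sqrt Q+\sqrt W)+o(1)\mathcal G$.

If $|r|\le4\ell$, Eq. (9) also covers the two middle terms. If $|r|>4\ell$, their arguments have length at most $3|r|/4$, so Eq. (7) bounds their sum by $2|f|_*(3/4)^m\omega(r)\mathcal G$. Choose $m$ so that $2(3/4)^m\sum_k\lambda_k\le\frac12$, with $\lambda_k$ the coefficients of $f$. Then

$$\mathcal G\le C(\sqrt Q+\sqrt W)+\big(\tfrac12+o(1)\big)\mathcal G,$$

which proves Eq. (8). ∎

### C. Pairs within the interaction range

Scaling of $s$ gives

$$\|\omega\,s(\cdot+h)\|_2\le C(1+|h|)^m,\qquad \|\omega\,(s(\cdot+h)-s)\|_2\le CR^{-1}(1+|h|)^{m+1}. \tag{10}$$

Fix a smooth mode $\phi$ with $0\le\hat\phi\le1$ and $\hat\phi=1$ on the supports of all other compactly supported symbols. Define the Fock-space-valued $L^2$ function

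$$Z(y,x)=s(x-y)\,\Gamma_{\phi,\phi}(y,x),$$

and let $p_\uparrow=-i\nabla_y$, $p_\downarrow=-i\nabla_x$.

**Lemma 2.** *We have $\|Z\|\le C\mathcal G$ and*

$$s\Gamma_{g,g'}=\hat g(p_\uparrow)\hat g'(p_\downarrow)Z+O(\mathcal G/R),\qquad s\Gamma_{g,\phi}=\hat g(p_\uparrow)Z+O(\mathcal G/R), \tag{11}$$

$$\|Z\|^2\le(1+o(1))\,W/U_1+o(1)\mathcal G^2. \tag{12}$$

*Proof.* The first bound follows from Eqs. (7) and (10). The function $\Gamma_{g,g'}$ is the convolution of $\Gamma_{\phi,\phi}$ with $g\otimes g'$. Moving $s$ through this convolution costs at most

$$\iint dy\,dx\,|g(y)g'(x)|\,\big\|(s(\cdot+x-y)-s)\gamma_{\phi,\phi}\big\|_2\le C\mathcal G/R$$

in norm. Convolving in $y$ alone gives the second part of Eq. (11).

For Eq. (12), replace $\phi$ by the part of its expansion (6) with $|k|\le\sqrt R$, and call the resulting amplitude $\Gamma^<$. By Eq. (7), this changes $Z$ by $o(1)\mathcal G$. The convolution that takes $\Xi$ to $\Gamma^<$ has norm at most $1+o(1)$ and shifts $x-y$ by less than $\ell$. Hence Eq. (5) gives, for every $\lambda>0$,

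$$\iint_{u>\lambda}\|\Gamma^<\|^2\le(1+o(1))\iint_{v>U_1\lambda}\|\Xi\|^2 .$$

Integration over $\lambda$ proves Eq. (12). ∎

## IV. Interaction energy

Write $T_\sigma(\alpha)=\sum_p\alpha(p)c_{p\sigma}^\dagger c_{p\sigma}$. For a normalized smooth mode, $T_\sigma(\hat f^2)=\int\nu_\sigma$.

### A. Contribution of the Fermi surface

The kink of $F$ at the Fermi surface gives it a slowly decaying kernel, which Sec. III cannot handle directly. The next lemma overcomes this. It resembles the Berezin–Li–Yau bound [17], with the volume available to one species replaced by an operator built from the other. The proof uses positivity of an anticommutator, as in Erdahl's representability conditions [18].

**Lemma 3.** *Let $\alpha\in C_c^\infty$ be real and even, let $\alpha_\pm=\max(\pm\alpha,0)$, and let $f$ be a normalized smooth mode. Then*

$$\big\langle T_\downarrow(\alpha)+({\rm tr}\,\alpha_-)\big(L^d-T_\uparrow(\hat f^2)\big)\big\rangle\ \ge\ \big\langle Z,\hat f^2(p_\uparrow)\alpha(p_\downarrow)Z\big\rangle-o(1)\mathcal G^2. \tag{13}$$

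*The same holds with the spins interchanged.*

*Proof.* Put $A(x)=\psi_\downarrow(\phi_x)$, $B(y)=\psi_\uparrow(f_y)$, $\nu=B^\dagger B$ and $\nu[k]=\int k\nu$. With $\bar\nu(x)=\nu[s_x^2]$, define the Hermitian operators

$$X_*(x)=1-\bar\nu(x),\qquad X_y(x)=s_x(y)\big(\nu(y)-\bar\nu(x)\big)$$

and the kernel

$$\mathcal K(x',x)=X_*(x')X_*(x)+\int dy\,X_y(x')X_y(x).$$

These commute with $A$ and $A^\dagger$. Abbreviate $\bar\nu=\bar\nu(x)$, $\bar\nu'=\bar\nu(x')$, $\tilde\nu=\nu[s_xs_{x'}]$ and $\kappa=\int s_xs_{x'}$. Using $\nu^2=\nu$, we find $\mathcal K(x,x)=1-\bar\nu$ and $\mathcal K(x',x)=1-\tilde\nu+D$, where

$$D=-\nu[(s_x-s_{x'})^2]+(\bar\nu'-\tilde\nu)\bar\nu+\bar\nu'(\bar\nu-\tilde\nu)+(\kappa-1)\bar\nu'\bar\nu. \tag{14}$$

Also,

$$E\equiv\mathcal K(x',x)-\mathcal K(x,x')=(1+\kappa)[\bar\nu',\bar\nu]-[\tilde\nu,\bar\nu]-[\bar\nu',\tilde\nu]. \tag{15}$$

Let $t,t_\pm,\Phi$ be the position-space kernels of $\alpha,\alpha_\pm,\hat\phi^2$, evaluated at $x-x'$. Then $\{A(x),A^\dagger(x')\}=\Phi$. For each $S=XA$, with $X=X_*$ or $X_y$, positivity of $\alpha_\pm$ implies

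$$\iint dx\,dx'\,\big[t_+S^\dagger(x')S(x)+t_-S(x)S^\dagger(x')\big]\ge0 .$$

Summing over $X$ and anticommuting gives

$$\iint\big[t\,(1-\tilde\nu+D)+t_-E\big]A^\dagger(x')A(x)+\iint t_-\Phi\,\mathcal K(x,x')\ge0. \tag{16}$$

*Main terms.* The Fourier transform of $t_-\Phi$ at $p'$ is $L^{-d}\sum_p\alpha_-(p)\hat\phi^2(p'-p)\le{\rm tr}\,\alpha_-$. The last term of Eq. (16) is therefore at most

$$({\rm tr}\,\alpha_-)\int\mathcal K(x,x)\,dx=({\rm tr}\,\alpha_-)\big(L^d-T_\uparrow(\hat f^2)\big).$$

The term $tA^\dagger A$ gives $T_\downarrow(\alpha)$. With $\Gamma=\Gamma_{f,\phi}$, the term $t\tilde\nu A^\dagger A$ has expectation $\langle s\Gamma,\alpha(p_\downarrow)s\Gamma\rangle$. By Eq. (11), this is the main term on the right of Eq. (13), up to $O(\mathcal G^2/R)$.

*The term $D$.* We use

$$|\langle A(x')\Psi,\nu[k]A(x)\Psi\rangle|\le\int dy\,|k(y)|\,\|\Gamma(y,x')\|\,\|\Gamma(y,x)\|,$$

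$$\|\nu[k]A(x)\Psi\|\le\int dy\,|k(y)|\,\|\Gamma(y,x)\| .$$

The first bound handles the first term of Eq. (14). The second, applied on both sides, handles the three products. Every term contains a factor $s_x-s_{x'}$, since $\kappa-1=\int s_x(s_{x'}-s_x)$. Integrating over $x$ at fixed $h=x'-x$ and using Eqs. (7) and (10) gives at most $CR^{-1}(1+|h|)^C\mathcal G^2$. Since $t(h)$ decays faster than any power, the total is $O(\mathcal G^2/R)$.

*The term $E$.* Each commutator in Eq. (15) has the form $[\nu[k'],\nu[k]]$. Here $|k|,|k'|\le CR^{-d}$, and $k,k'$ are supported within $CR$ of $x,x'$, respectively. If $J$ is the kernel of $\hat f^2$, then

$$[\nu(y'),\nu(y)]=J(y-y')\big(B^\dagger(y')B(y)-B^\dagger(y)B(y')\big).$$

Integrate over $x$ at fixed $h$, $y-x$ and $y'-x'$, and apply Eq. (7). The contribution of $E$ is at most

$$C\mathcal G^2R^{-2d}\int dh\,|t_-(h)|\,(\mathbf 1_{CR}*\mathbf 1_{CR}*\tilde J)(h),\qquad \tilde J(r)=(1+|r|)^{2m}|J(r)|,$$

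where $\mathbf 1_{CR}$ is the indicator of the ball of radius $CR$. The convolution has $L^2$ norm at most $CR^{3d/2}$, and $\|t_-\|_2^2={\rm tr}\,\alpha_-^2\le C$. The contribution is thus $O(R^{-d/2}\mathcal G^2)$. ∎

### B. Decomposition of the Fermi sea

**Lemma 4.** *There are a constant $0<U_2<U_1$, finitely many normalized smooth modes $f_0,f_1,\dots$, a real even $\alpha\in C_c^\infty$, and symmetric coefficients $c_{ij}\ge0$, with $c_{00}$ bounded away from zero for large $L$, such that*

$$\varepsilon\ge\alpha-({\rm tr}\,\alpha_-)\hat f_0^2-\sum_{ij}c_{ij}\hat f_i^2,\qquad {\rm tr}\,F=2\,{\rm tr}\,\alpha_-+\sum_{ij}c_{ij}, \tag{17}$$

$$\mathcal M(p,p')\equiv\sum_{ij}c_{ij}\hat f_i^2(p)\hat f_j^2(p')-\hat f_0^2(p)\alpha(p')-\alpha(p)\hat f_0^2(p')\le U_2. \tag{18}$$

*Proof.* We first construct a symmetric function $\Pi$ on $\mathbb B\times\mathbb B$ with

$$0\le\Pi\le\mu/n,\qquad \int\Pi(p,p')\frac{dp'}{(2\pi)^d}=F(p). \tag{19}$$

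The variable $\tau=(p^2/2\mu)^{d/2}$ is uniformly distributed on $[0,1]$, and $F/\mu=w(\tau)=1-\tau^{2/d}$. Let $\tau_0$ be the fixed point of $w$. Put $\beta=(1-\tau)^{d/2}-w$ on $[0,\tau_0]$ and $\beta=0$ beyond. Define

$$\frac n\mu\,\Pi=\mathbf 1\big[\min(\tau,\tau')<w(\max(\tau,\tau'))\big]-\frac{\beta(\tau)\beta(\tau')}{\int\beta}.$$

In 2D, $\beta=0$ and the last term is omitted. The indicator integrates over $\tau'$ to $w+\beta$, which gives the required marginal.

In 3D we must check the bounds on $\Pi$. The function $(1-\tau)^{3/2}-w$ vanishes at $0$, $\tau_0$ and $1$. Its derivative $\frac23\tau^{-1/3}-\frac32(1-\tau)^{1/2}$ is positive near zero and has at most two zeros, so $\beta\ge0$. Moreover $\tau_0<\frac12$, and estimating separately on $(0,\frac14]$ and $[\frac14,\frac12]$ gives $\beta'\ge-\frac12$. Hence $\int\beta\ge(\max\beta)^2$. The indicator equals one almost everywhere on $[0,\tau_0]^2$, so Eq. (19) follows.

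Next we smooth $\Pi$. Fix a small $\eta>0$. Choose finitely many radial $\theta_i\in C_c^\infty(\mathbb B)$, $i\ge1$, with $\sum\theta_i^2\le1$ and with equality in $\mathbb B$ outside a thin surface shell. Let $\Pi_{ij}$ be the average of $\Pi$ with weight $\theta_i^2\otimes\theta_j^2$. For $i,j\ge1$ set

$$\hat f_i=\frac{\theta_i}{\sqrt{{\rm tr}\,\theta_i^2}},\qquad c_{ij}=(1-\eta)\,\Pi_{ij}\,{\rm tr}\,\theta_i^2\;{\rm tr}\,\theta_j^2,\qquad F_1=\sum_{i,j\ge1}c_{ij}\hat f_i^2 .$$

These terms contribute at most $\mu/n$ to $\mathcal M$.

As $L\to\infty$, $\sum_j\Pi_{ij}{\rm tr}\,\theta_j^2$ tends to the $\theta_i^2$-average of $F$, minus a nonnegative error of at most $C$ times the shell volume. Take the shell thin enough, and the supports so narrow that the relative variation of $F$ on each is small. Then, for large $L$,

$$\tfrac34\eta F\le F-F_1\le\eta F+\eta^2\quad\text{on }\mathbb B. \tag{20}$$

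Finally choose radial cutoffs $0\le\chi,\chi_1\le1$, independent of $\eta$. We require $\chi\in C_c^\infty(\mathbb B)$ with ${\rm tr}(\chi^2F)\ge0.9\,{\rm tr}\,F$, and $\chi_1\in C_c^\infty$ equal to one on $\mathbb B$. Put

$$\hat f_0=\frac{\chi\sqrt F}{\sqrt{{\rm tr}(\chi^2F)}},\qquad \alpha=\chi_1\varepsilon+F_1+\tfrac34\eta\chi^2F,\qquad c_{00}=\tfrac34\eta\,{\rm tr}(\chi^2F)-{\rm tr}\,\alpha_-,$$

and $c_{0j}=0$ for $j\ge1$. By Eq. (20), $\alpha\le0$ on $\mathbb B$, while $0\le\alpha\le\varepsilon$ outside. Substitution gives Eq. (17). Equation (20) also gives

$$c_{00}=\tfrac32\eta\,{\rm tr}(\chi^2F)-{\rm tr}(F-F_1)\ge0.35\,\eta\,{\rm tr}\,F-C\eta^2,\qquad \mathcal M\le\mu/n+C\eta .$$

A sufficiently small $\eta$ completes the proof. ∎

### C. The lower bound

Let $\nu_\sigma^i$ be the projector built from $f_i$, and define

$$Q_{ij}=\iint u(x-y)\big\langle(1-\nu^i_\uparrow(y))(1-\nu^j_\downarrow(x))\big\rangle\ge0 .$$

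Since $\int u=1$,

$$\big\langle L^d-T_\uparrow(\hat f_i^2)-T_\downarrow(\hat f_j^2)\big\rangle=Q_{ij}-\|s\Gamma_{f_i,f_j}\|^2. \tag{21}$$

Equation (17) implies

$$
\begin{aligned}
K-\Omega_{\rm fp}\ge H_{\rm int}&+\sum_\sigma\Big\{T_\sigma(\alpha)+({\rm tr}\,\alpha_-)\big(L^d-T_{-\sigma}(\hat f_0^2)\big)\Big\}\\
&+\sum_{ij}c_{ij}\Big\{L^d-T_\uparrow(\hat f_i^2)-T_\downarrow(\hat f_j^2)\Big\}.
\end{aligned}
$$

Apply Lemma 3 to the first sum, and Eqs. (21) and (11) to the second. Then use Eqs. (18) and (12):

$$
\begin{aligned}
\langle K\rangle-\Omega_{\rm fp}&\ge W+c_{00}Q_{00}-\langle Z,\mathcal M(p_\uparrow,p_\downarrow)Z\rangle-o(1)\mathcal G^2\\
&\ge\big(1-U_2/U_1-o(1)\big)W+c_{00}Q_{00}-o(1)\mathcal G^2 .
\end{aligned}
$$

Lemma 1 with $f=f_0$ absorbs the last term. Hence, for $R\ge R_0$ and all large $L$,

$$\boxed{\ \langle K\rangle-\Omega_{\rm fp}\ \ge\ c_1\,(W+Q_{00})\ \ge\ c_2\,\mathcal G^2\ } \tag{22}$$

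with $c_1,c_2>0$ independent of $L$ and $\Psi$.

## V. Itinerant ferromagnetism

*Proof of Theorem 1.* A ground state has $\langle K\rangle\le\Omega_{\rm fp}$, so Eq. (22) forces $\mathcal G=0$. Then $\Xi=0$, that is, $N_\uparrow N_\downarrow\Psi=0$. This proves (b). For (a), add one $\downarrow$ atom of zero momentum to the $\uparrow$ Fermi sea. As $L\to\infty$, $\langle K\rangle$ changes by $nU-\mu<0$. ∎

Saturation also fixes the energy at every polarization. The bound $K\ge\Omega_{\rm fp}$ gives $\mathcal E(\xi)\ge\mathcal E_{\rm fp}$. For the reverse bound, put the two species in separate slabs, each an ideal Fermi sea of density $n+o(1)$, with gaps of width $\sqrt L$. The potential energy per volume is at most $C\int_{|r|>\sqrt L}v\to0$. Thus a saturated gas has

$$\mathcal E(\xi)=\mathcal E_{\rm fp}\qquad(-1\le\xi\le1). \tag{23}$$

Under the conditions of Theorem 1(b), Eq. (22) gives more. Even in the balanced ground state, $\mathcal G^2/L^d\to0$. The smeared pair density of unlike spins then vanishes at every fixed distance, so the polarized domains grow without bound.

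*Proof of Theorem 2.* By scaling, saturation depends only on $k_{\rm F}a$. Since $v_a$ is nondecreasing in $a$, so is $\mathcal E(\xi)$, and the saturated values of $k_{\rm F}a$ are closed under increase. Let $y_d$ be their infimum. Equation (23) gives the energy above it. It remains to show $0<y_d<\infty$.

Let $P=\lim{\rm tr}\,F$. Choose a Dirichlet cube of side $l$ in which the ideal two-component gas has $\langle K\rangle<-\frac32P(l+1)^d$. This is possible because its pressure is $2P$. Coincidence points have zero capacity for $d\ge2$. The same inequality therefore holds for a smooth wave function that vanishes when unlike atoms are closer than some $r_0\in(0,1)$.

Tile $\Lambda$ with copies of this state, separated by corridors of unit width. The potential energy per volume is at most $C\int_{|r|>r_0}v_a$, which vanishes as $a\to0$. For small $a$ the trial state thus lies below $\Omega_{\rm fp}$, so $y_d>0$.

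In 3D, choose $\lambda$ with $n\lambda\int V_3>\mu$. For $a\ge\lambda$ we have $v_a(r)\ge a^{-3}\lambda V_3(r/a)$, so Theorem 1(b) with $R=a$ gives $y_3<\infty$. In 2D, $v_a=a^{-2}V_2(r/a)$ already has the form required by Theorem 1, with $U=\infty$ by Eq. (4). Hence $y_2<\infty$. ∎

### A. Three dimensions

Theorem 1(a) and Eq. (3) give the explicit bound

$$y_3\ge\frac{9\cdot2^{2/3}}{8\pi}\simeq0.568 .$$

Above $y_3$, the interaction energy of the balanced gas is exactly $(2^{2/3}-1)\mathcal E_0\simeq0.587\,\mathcal E_0$, and the paramagnet never returns. In Ref. [1], by contrast, the energy turns down after reaching $0.62\,\mathcal E_0$, and this produces the reentrant transition.

Theorem 1 also applies to any fixed repulsive potential. Measuring lengths in units of $1/k_{\rm F}$ turns $v$ into $k_{\rm F}^{-3}\,[k_{\rm F}v(r/k_{\rm F})]$, and the comparison used for $y_3$ applies. Hence **every repulsive potential between unlike spins, however weak, gives a saturated ferromagnet at high density in 3D**. This includes the hard and soft spheres of Ref. [6]. The instability found in Ref. [7] therefore cannot extend to all ranges and densities.

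### B. Two dimensions

Above $y_2$, the interaction energy of the balanced gas is exactly $\mathcal E_0$. This is more than twice the maximum $0.47\,\mathcal E_0$ of the ladder sum, whose smallness was linked in Ref. [1] to the absence of ferromagnetism.

For a fixed repulsive potential, the same rescaling gives Theorem 1 with $V=v$, $R=k_{\rm F}$ and $\mu/n=2\pi$. Restoring units, **the 2D gas is saturated at high density if $\int v>2\pi\hbar^2/M$, and at no density if $\int v<2\pi\hbar^2/M$**. In particular, a hard-disk repulsion between unlike spins produces ferromagnetism. This does not conflict with Ref. [9], where like spins also have a hard core.

## VI. Summary

We have proved that equal-mass continuum fermions with a finite-range repulsion between unlike spins can have exactly polarized ground states in 3D and 2D. Stoner's condition for saturation becomes sharp as the range grows. For the molecule-free potential with the $s$-wave phase shift of the contact interaction, saturation sets in at a single finite coupling. The energy rises monotonically to that of the polarized gas and stays there.

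It follows that the energy maximum, the reentrance, and the absence of 2D ferromagnetism found in Ref. [1] are not consequences of the $s$-wave phase shift and the exclusion of molecules alone. The values of $y_2$ and $y_3$, the phases just below them, and the extension to a spin-rotation-invariant, purely $s$-wave interaction remain open.
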